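\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\G{{\mathcal G}}
\def\OO{{\mathcal O}}
\def\Ai{{\rm Ai}}
\def\jf{{\mathfrak j}}
\renewcommand{\Re}{{\rm Re\,}}
\renewcommand{\Im}{{\rm Im\,}}

\title{The complex Airy operator with semi-permeable barriers:\\
global spectral analysis, expansions and completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $-d^2/dx^2+ix$ on the line with a barrier of permeability
$\kappa\geq0$ at the origin. We localize every eigenvalue for every
$\kappa$, and prove that the real parts increase strictly with the
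index, the permeability and the field gradient. We obtain asymptotics
for the eigenvalues and for the norms of the spectral projections,
uniformly in the index and in $\kappa$. The eigenfunctions are not a
basis, but the expansion of any $L^2$ function is summable by an Abel
method. Finally, we show that completeness holds for every nontrivial
perturbation of the complex Airy operator by finitely many barriers
and a bounded, compactly supported complex potential.
\end{abstract}

\section{Introduction}\label{s1}

The transverse magnetization of nuclei diffusing in a constant
magnetic field gradient obeys the Bloch-Torrey equation. In one
dimension and in reduced units, this evolution is governed by the
complex Airy operator $-d^2/dx^2+ix$. A thin membrane at the origin
is modelled \cite{Gr} by the conditions
\begin{equation}\label{trans}
u'(0_+)=u'(0_-)=\kappa\,\big(u(0_+)-u(0_-)\big)\,,
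\end{equation}
where $\kappa\geq0$ measures the permeability. We denote by
$\A_\kappa$ the realization in $L^2(\R)$ with domain
\[
\{u\in H^2(\R\setminus\{0\}):\ xu\in L^2(\R),\ u\text{ satisfies }\eqref{trans}\}\,.
\]

The two extreme cases are very different. The operator $\A_\infty$
without barrier has no spectrum. The operator $\A_0$ splits into two
Neumann problems, with eigenvalues $e^{\pm i\pi/3}|a_n'|$, where
$0>a_1'>a_2'>\cdots$ are the zeros of $\Ai'$. On a half-line the
operator is sectorial, and much is known. Henry \cite{Hen} found the
growth of the spectral projections, and Savchuk and Shkalikov
\cite{SS} treated completeness and summability in the sense of Lidskii
\cite{Lid}.

The operator $\A_\kappa$ is not sectorial. Grebenkov, Helffer and
Henry \cite[Theorem 1.1]{GHH} proved that it generates a contraction
semigroup, that its generalized eigenfunctions are complete, and that
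its eigenvalues are the solutions of
\begin{equation}\label{main}
f(\lambda)+\kappa=0\,,\qquad
f(\lambda):=2\pi\Ai'(e^{i\alpha}\lambda)\Ai'(e^{-i\alpha}\lambda)\,,\quad\alpha=\frac{2\pi}3\,.
\end{equation}
They located one eigenvalue within distance $2\kappa/|a_n'|$ of
$e^{\pm i\pi/3}|a_n'|$, for $n$ beyond an unspecified $N(\kappa)$.
Almog, Grebenkov and Helffer \cite[Lemma 3.4]{AGH} then proved that all
the eigenvalues are simple, so that the eigenfunctions themselves are
complete.

Several questions remained. The computations in \cite[Section 6]{GHH}
suggest that the distance is less than $\kappa/|a_n'|$ for all $n$.
The same section asks for an analysis of the limit $\kappa\to+\infty$,
which Grebenkov had discussed formally. In \cite{AGH} the left margin
of the spectrum is shown to increase with the gradient for the Robin
problem, and this property is left open for the transmission problem.
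Moreover, completeness gives no procedure for recovering a function
from its expansion, and its proof in \cite{GHH} depends on explicit
formulas for a single barrier.

This article addresses these questions. Section \ref{s2} collects the
facts that we need about $\A_\kappa$. In Section \ref{s3} we follow
the eigenvalues as $\kappa$ varies, and in Section \ref{s4} we derive
an exact quantization condition. Section \ref{s5} is devoted to the
spectral projections, Section \ref{s6} to the eigenfunction expansion,
and Section \ref{s7} to general local perturbations. Two appendices
state the properties of the Airy function and the classical theorems
that we use. Powers and logarithms are principal unless otherwise
stated.

Our results are the following three theorems.

\begin{theorem}\label{thA}
For $\kappa\geq0$, the spectrum of $\A_\kappa$ consists of
algebraically simple eigenvalues $\lambda_n(\kappa)$ and
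$\overline{\lambda_n(\kappa)}$, $n\geq1$. Each $\lambda_n$ is real
analytic on $[0,+\infty)$, with $\lambda_n(0)=e^{i\pi/3}|a_n'|$ and
$0<\arg\lambda_n\leq\pi/3$. Put $\nu_n=\frac{3\pi}2(n-\frac34)$.
\begin{enumerate}
\item[(i)] For all $n\geq1$ and $\kappa>0$,
\begin{equation}\label{ball}
|\lambda_n(\kappa)-\lambda_n(0)|\leq\frac2{3|a_n'|^{1/2}}\,
{\rm arsinh}\Big(\frac{3\kappa}{2|a_n'|^{1/2}}\Big)<\frac\kappa{|a_n'|}\,,
\end{equation}
\begin{equation}\label{strip}
\nu_n-\frac7{32}<|a_n'|^{3/2}<\Im\lambda_n(\kappa)^{3/2}<\nu_n+\frac{3\pi}8\,.
\end{equation}
If $|a_n'|\geq4\kappa^2$, the ball $B(\lambda_n(0),2\kappa/|a_n'|)$
contains no other eigenvalue.
\item[(ii)] For all $n\geq1$ and $\kappa\geq0$,
\[
\Re\lambda_n(\kappa)<\Re\lambda_{n+1}(\kappa)\,,\qquad
\frac d{d\kappa}\Re\lambda_n(\kappa)>0\,.
\]
The real parts of the eigenvalues
$\jf^{2/3}\lambda_n(\kappa\jf^{-1/3})$ of $-d^2/dx^2+i\jf x$ with
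conditions \eqref{trans} are strictly increasing in $\jf>0$.
\item[(iii)] Let $Z=\frac34\log(1+\kappa)+i\nu_n$. Uniformly in
$n\geq1$ and $\kappa\geq0$,
\begin{equation}\label{asym}
\lambda_n(\kappa)^{3/2}=i\nu_n+\frac34\log\big(1+2i\kappa Z^{-1/3}\big)
+\OO\Big(\frac{\log(2+|Z|)}{|Z|}\Big)\,.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thB}
Let $\Pi_n^+$ and $\Pi_n^-$ be the spectral projections of $\A_\kappa$
for $\lambda_n=\lambda_n(\kappa)$ and $\overline{\lambda_n}$.
\begin{enumerate}
\item[(i)] As $n+\kappa\to+\infty$,
\begin{equation}\label{proj}
\|\Pi_n^\pm\|\sim\sqrt{\frac\pi8}\;
\frac{\exp\big(\frac43(\Re\lambda_n)^{3/2}\big)}{|\lambda_n|^{1/2}(\Re\lambda_n)^{1/4}}\,.
\end{equation}
In particular, the eigenfunctions never form a Schauder basis.
\item[(ii)] Fix $\kappa\geq0$ and $\frac32<\beta\leq2$. For
$\epsilon>0$, put $m_n=\exp(-\epsilon(e^{-i\pi/4}\lambda_n)^\beta)$.
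The series $S_\epsilon^+=\sum m_n\Pi_n^+$ and
$S_\epsilon^-=\sum\overline{m_n}\,\Pi_n^-$ converge absolutely in
operator norm, and
\[
\lim_{\epsilon\to0}\|u-S_\epsilon^+u-S_\epsilon^-u\|=0\qquad\text{for every }u\in L^2(\R)\,.
\]
If instead $0<\beta\leq\frac32$ and $\epsilon<\sqrt2/3$, the series
$\sum m_n\Pi_n^+u$ diverges for some $u$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thC}
Let $V\in L^\infty(\R;\C)$ have compact support. Let $N\geq0$,
$x_1<\dots<x_N$ and $\kappa_1,\dots,\kappa_N\in\C$. Let $\B$ act as
$-d^2/dx^2+ix+V$ on the functions
$u\in H^2(\R\setminus\{x_1,\dots,x_N\})$ with $xu\in L^2(\R)$ which
satisfy \eqref{trans} at each $x_j$ with parameter $\kappa_j$. Unless
$N=0$ and $V=0$, the generalized eigenfunctions of $\B$ span a dense
subspace of $L^2(\R)$.
\end{theorem}

The simplicity in Theorem \ref{thA} is the result of \cite{AGH}; we
recover it along the way. The ratio of the two extreme members of
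\eqref{ball} tends to $1$ as $n\to+\infty$ (Remark \ref{remdelta}), so
the constant in the last bound is optimal. The exception in Theorem
\ref{thC} is necessary, since it is the operator $\A_\infty$. We prove
summability only for $\A_\kappa$, and not for the general operator
$\B$.

\section{Reminder on the operator with one barrier}\label{s2}

Besides the results quoted above, we take from
\cite[Sections 3 and 4]{GHH} the following facts. For
$0\leq\kappa\leq\infty$, the operator $\A_\kappa$ is maximal accretive,
and $\G_\kappa(\lambda)=(\A_\kappa-\lambda)^{-1}$ belongs to the
Schatten class $\mathcal C^p$ for all $p>\frac32$. Also, $\A_\kappa$
commutes with the antilinear isometry
$\mathcal Ju(x)=\overline{u(-x)}$.

The functions $y_0=\Ai$ and
$y_\pm(z)=e^{\pm i\alpha}\Ai(e^{\pm i\alpha}z)$ solve $y''=zy$ and
satisfy (see \cite{AS})
\begin{equation}\label{wr}
y_0+y_++y_-=0\,,\qquad y_+y_-'-y_+'y_-=y_-y_0'-y_-'y_0=\frac i{2\pi}\,.
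\end{equation}
We have $f=2\pi y_+'y_-'$. Its zeros are the points
$e^{\pm i\pi/3}|a_n'|$, and $f=2\pi|y_+'|^2>0$ on $\R$. When
$f(\lambda)\neq0$, we set
\[
\gamma_\lambda(x)=i\,\frac{y_\pm(\lambda-ix)}{y_\pm'(\lambda)}\qquad(\pm x>0)\,.
\]
On each half-line, this is the unique $L^2$ solution of
$-u''+ixu=\lambda u$ with $u'(0_\pm)=1$. Writing
$[u]=u(0_+)-u(0_-)$, we get $[\gamma_\lambda]=-1/f(\lambda)$ from
\eqref{wr}.

We denote by $\gamma\otimes\gamma$ the operator
$g\mapsto(\int\gamma g\,dx)\,\gamma$. The next lemma puts the kernel
computed in \cite[Section 6]{GHH} in a convenient form.

\begin{lemma}\label{lemres}
If $f(\lambda)\notin\{0,-\kappa\}$, then
\begin{equation}\label{krein}
\G_\kappa(\lambda)-\G_0(\lambda)=-\frac\kappa{1+\kappa/f(\lambda)}\,\gamma_\lambda\otimes\gamma_\lambda\,.
\end{equation}
Moreover $\Re(1/f)>0$ on $\R\cup i\R$.
\end{lemma}

\begin{proof}
Let $v=\G_0(\lambda)g$. Integration by parts gives
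$[v]=-\int\gamma_\lambda g\,dx$. The function $v+c\gamma_\lambda$
satisfies \eqref{trans} exactly when $c=\kappa([v]-c/f)$, which is
\eqref{krein}. Multiplying the equation for $\gamma_\lambda$ by
$\overline{\gamma_\lambda}$ and integrating, we get
$\Re(1/f)=\|\gamma_\lambda'\|^2-\Re\lambda\,\|\gamma_\lambda\|^2$.
This is positive on $i\R$, and we already know that $f>0$ on $\R$.
\end{proof}

\section{The eigenvalues as functions of the permeability}\label{s3}

\subsection{An integral representation}

For $0<\arg\lambda<\alpha$, we put
\[
\zeta=\lambda^{3/2}\,,\qquad p=\lambda^{1/2}\frac{y_-(\lambda)}{y_-'(\lambda)}\,,\qquad
q=-\lambda^{1/2}\frac{y_0(\lambda)}{y_0'(\lambda)}\,.
\]
Our explicit bounds come from the following Stieltjes representation.
Formulas of this type for quotients of Bessel functions are classical,
see Ismail \cite{Is}.

\begin{lemma}\label{lemS}
There is a positive measure $\mu$ on $(0,+\infty)$ such that
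\begin{equation}\label{pq}
p=1+\int\frac{d\mu(t)}{\zeta-t}\,,\quad q=1-\int\frac{d\mu(t)}{\zeta+t}\,,\quad
\int d\mu=\frac14\,,\quad\int t\,d\mu=\frac7{32}\,.
\end{equation}
In particular $\Im p<0$, and $|p-1|\leq\frac14$ when $\Im\zeta\geq1$.
\end{lemma}

\begin{proof}
The function $G(\xi)=1+\xi^{1/3}\Ai(\xi^{2/3})/\Ai'(\xi^{2/3})$ is
holomorphic for $|\arg\xi|<\pi$. It is bounded, real on $\R_+$, and
continuous up to each side of the cut. By \eqref{ratio}, uniformly in
the argument,
\begin{equation}\label{Ginf}
G(\xi)=\frac1{4\xi}-\frac7{32\xi^2}+\OO(|\xi|^{-3})\,.
\end{equation}
We have $q=1-G(\zeta)$ and $p=1-G(e^{-i\pi}\zeta)$. For $\lambda>0$
we have $y_+=\overline{y_-}$, so \eqref{wr} gives
$\Im p=-\lambda^{1/2}/(2f(\lambda))$. Hence
$\Im G(-t-i0)=t^{1/3}/(2f(t^{2/3}))$ for $t>0$. Cauchy's formula on a
contour surrounding the cut yields
\[
G(\xi)=\int\frac{d\mu(t)}{\xi+t}\,,\qquad d\mu(t)=\frac{t^{1/3}\,dt}{2\pi f(t^{2/3})}\,.
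\]
The density decays exponentially by \eqref{airy}, so the two moments
can be read from \eqref{Ginf}.
\end{proof}

\subsection{Global continuation and monotonicity}

We follow the eigenvalues by means of a differential equation in the
parameter, as is done for the Robin problem in \cite{AGH}. See also
\cite{ST} for eigenvalue trajectories on a bounded interval. From
$f'=2\pi\lambda(y_+y_-'+y_+'y_-)$ and \eqref{wr} we get
$f'=i\lambda+2\lambda^{1/2}pf$. At a solution of \eqref{main} in the
upper half-plane, this reads
\begin{equation}\label{fprime}
f'(\lambda)=-\lambda^{1/2}D\,,\qquad D:=2\kappa p-i\lambda^{1/2}\,.
\end{equation}

\begin{proposition}\label{propbranch}
For $\kappa\geq0$, the solutions of \eqref{main} with $\Im\lambda>0$
are simple. They form disjoint real analytic branches
$\lambda_n(\kappa)$, with $\lambda_n(0)=e^{i\pi/3}|a_n'|$. The
corresponding spectral projection is
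\begin{equation}\label{Pi}
\Pi_n^+=-\frac{\chi\otimes\chi}{f'(\lambda_n)}\,,\qquad
\chi(x)=2\pi i\,y_\mp'(\lambda_n)\,y_\pm(\lambda_n-ix)\quad(\pm x>0)\,.
\end{equation}
\end{proposition}

\begin{proof}
By accretivity such a solution has $0<\arg\lambda\leq\pi/2$. Since
$\Im p<0$,
\begin{equation}\label{ImD}
\Im D\leq-\Re\lambda^{1/2}\leq-(|\lambda|/2)^{1/2}<0\,.
\end{equation}
The solution is therefore simple, and it continues locally with
\begin{equation}\label{ode}
\frac{d\lambda}{d\kappa}=\frac1{\lambda^{1/2}D}\,,\qquad\frac{d\zeta}{d\kappa}=\frac3{2D}\,.
\end{equation}
By \eqref{ImD}, $|d(\lambda^2)/d\kappa|\leq2\sqrt2$. So $\lambda$ has
a finite limit at any finite endpoint of its interval of definition.
This limit solves \eqref{main}, and is not real because $f>0$ on $\R$.
Every solution thus continues to all of $[0,+\infty)$, and in
particular down to $\kappa=0$. Simplicity prevents two branches from
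meeting.

For $\kappa>0$, we obtain \eqref{Pi} by taking the residue in
\eqref{krein}, with $\chi=f\gamma_\lambda$. The case $\kappa=0$
follows by continuity, since $\G_\kappa\to\G_0$ uniformly on a small
circle around $\lambda_n(0)$.
\end{proof}

The lower half-plane is deduced by applying $\mathcal J$. We now
introduce
\[
\Omega=\{\lambda:\ 0<\arg\lambda\leq\pi/3\,,\ \Im\lambda^{3/2}\geq1\}\,.
\]

\begin{proposition}\label{propmon}
The real and imaginary parts of $\lambda_n^{3/2}$, and the real part
of $\lambda_n$, have positive derivatives with respect to $\kappa$.
Moreover $\lambda_n(\kappa)\in\Omega$, and
\begin{equation}\label{speed}
|\lambda_n'(\kappa)|\leq\Big(|a_n'|^2+\frac94\kappa^2|a_n'|\Big)^{-1/2}\,.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{ImD} and \eqref{ode}, $\Im\zeta$ increases from its initial
value $|a_n'|^{3/2}>1$. Lemma \ref{lemS} then gives
$\Re p\geq\frac34$. Thus $p$ and $-i\lambda^{1/2}$ both lie in the
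open fourth quadrant. It follows that
\[
0<\arg(1/D)<\frac\pi2\,,\qquad|D|^2\geq|\lambda|+\frac94\kappa^2\,.
\]
Hence $\Re\zeta$ increases from $0$, so that $\lambda\in\Omega$ and
$|\lambda|\geq|a_n'|$. Now \eqref{ode} gives \eqref{speed}, together
with $-\pi/6<\arg\lambda_n'<\pi/2$.
\end{proof}

Integrating \eqref{speed}, we obtain \eqref{ball}. Next, a dilation
shows that the operator with gradient $\jf$ is unitarily equivalent to
$\jf^{2/3}\A_k$, where $k=\kappa\jf^{-1/3}$. We have
$2\Re\lambda_n(k)\geq|a_n'|>1$, while $k|\lambda_n'(k)|<\frac23$ by
\eqref{speed}. Therefore
\[
\frac d{d\jf}\Big(\jf^{2/3}\Re\lambda_n(\kappa\jf^{-1/3})\Big)
=\frac{2\Re\lambda_n(k)-k\,\Re\lambda_n'(k)}{3\,\jf^{1/3}}>\frac1{9\,\jf^{1/3}}\,.
\]
This proves the monotonicity with respect to the gradient.

\begin{remark}\label{remdelta}
For fixed $\kappa>0$ and $n\to+\infty$, \eqref{ode}, \eqref{pq} and
\eqref{ball} give
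\[
\lambda_n(\kappa)-\lambda_n(0)=\frac{i\kappa}{\lambda_n(0)}
\Big(1-i\kappa\lambda_n(0)^{-1/2}+\OO(|a_n'|^{-1})\Big)\,.
\]
Consequently
\[
\frac{|a_n'|}\kappa\,|\lambda_n(\kappa)-\lambda_n(0)|=1-c\,\kappa\,n^{-1/3}+\OO(n^{-2/3})\,,
\qquad c=(12\pi)^{-1/3}=0.298\ldots
\]
The numerical estimate of this constant in \cite[Section 6]{GHH} is
$0.31$.
\end{remark}

\section{The quantization condition and its consequences}\label{s4}

\subsection{The exact condition}

For $\lambda\in\Omega$, Lemma \ref{lemS} gives
\begin{equation}\label{w}
w:=\frac{p+q}2=1+\int\frac{t\,d\mu(t)}{\zeta^2-t^2}\,,\qquad
\Im w\leq0\,,\qquad|w-1|\leq\frac7{32|\zeta|}\,.
\end{equation}
Here we used $|\zeta-t|\geq1$ and $|\zeta+t|\geq|\zeta|$. In
particular $-\pi/6\leq\arg w\leq0$. By \eqref{wr},
\[
H:=2\pi y_0'y_-'=\frac{i\lambda^{1/2}}{2w}\,.
\]
We define
\[
X=-\frac\kappa H=2i\kappa\lambda^{-1/2}w\,,\qquad\tau=\frac X{1+X}\,.
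\]
On $\Omega$, the number $X$ lies in the closed first quadrant. Hence
\begin{equation}\label{tau}
|\tau|^2\leq\Re\tau\leq1\,,\qquad\Im\tau\geq0\,.
\end{equation}
The function $-y_-'/y_0'$ has no zero or pole for
$0<\arg\lambda<\alpha$. By \eqref{airy}, it has there a holomorphic
logarithm $\Theta$ which satisfies, on $\Omega$,
\begin{equation}\label{Theta}
\Theta=\frac43\zeta-\frac{i\pi}2+\OO(|\zeta|^{-1})\,,\qquad
\frac{d\Theta}{d\lambda}=\lambda^{1/2}(p+q)\,.
\end{equation}
The first identity in \eqref{wr} gives
\begin{equation}\label{fact}
f+\kappa=H\,(e^\Theta-1-X)\,.
\end{equation}

\begin{proposition}\label{propquant}
Let $\Psi=\Theta-\log(1+X)$. For all $n\geq1$ and $\kappa\geq0$,
\begin{equation}\label{quant}
\Psi(\lambda_n(\kappa))=2\pi i(n-1)\,.
\end{equation}
Moreover $\nu_n-\frac7{32}<|a_n'|^{3/2}<\nu_n$.
\end{proposition}

\begin{proof}
By \eqref{fact}, the left side of \eqref{quant} lies in
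$2\pi i\mathbb Z$. It is continuous in $\kappa$, so we may take
$\kappa=0$. For $\zeta=is$ with $s\geq1$, \eqref{w} gives
$0<1-w<7/(32s^2)$. Integrating $d\Theta/d\zeta=\frac43w$ from
infinity, we see that $-i\Theta$ is real and strictly increasing in
$s$, and that
\[
-i\Theta=\frac43\big(s+\varepsilon(s)\big)-\frac\pi2\,,\qquad0<\varepsilon(s)<\frac7{32}\,.
\]
By \eqref{fact}, its values at the points $s=|a_n'|^{3/2}$ are
consecutive multiples of $2\pi$. Since $1<|a_1'|^{3/2}<2$, the first
one lies in $(-2\pi,2\pi)$ and so equals $0$. Both assertions follow.
\end{proof}

\subsection{Ordering of the real parts}

\begin{lemma}
For every $\kappa\geq0$, we have $\Im(d\Psi/d\lambda)>0$ on $\Omega$.
\end{lemma}

\begin{proof}
Since $H'/H=\lambda^{1/2}(p-q)$, we have
$\Psi'=\lambda^{1/2}\big((1+\tau)p+(1-\tau)q\big)$. Put
$r_\pm=\int t\,d\mu(t)/(\zeta\pm t)$. Then
$p=1+(\frac14+r_-)/\zeta$ and $q=1+(-\frac14+r_+)/\zeta$, so that
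\[
\frac{\Psi'}2=\lambda^{1/2}+\frac1\lambda\Big(\frac\tau4+r\Big)\,,\qquad
r=\frac{1+\tau}2\,r_-+\frac{1-\tau}2\,r_+\,.
\]
If $\Im z\geq1$, then $|1/z+i/2|\leq1/2$. Hence
$|r_\pm+\frac{7i}{64}|\leq\frac7{64}$. By \eqref{tau},
$|1+\tau|^2+3|1-\tau|^2\leq4$, and the Cauchy-Schwarz inequality gives
$|1+\tau|+|1-\tau|\leq4/\sqrt3$. Thus
\[
\Big|r+\frac{7i}{64}\Big|\leq\frac{14}{64\sqrt3}\,.
\]
Let $\theta=\arg\lambda$. By \eqref{tau},
$\Im(e^{-i\theta}\tau)\geq-\sin\theta$. We also have
\[
|\lambda|\,\Im\lambda^{1/2}=\frac{\Im\zeta}{1+2\cos\theta}\geq\frac1{1+2\cos\theta}\,.
\]
Altogether,
\[
\frac{|\lambda|}2\,\Im\Psi'\geq\frac8{U_1}-\frac{U_2}{64}\,,\qquad
U_1=8+16\cos\theta\,,\quad U_2=16\sin\theta+7\cos\theta+\frac{14}{\sqrt3}\,.
\]
Finally $U_1+U_2\leq8+14/\sqrt3+\sqrt{23^2+16^2}<45$. Hence
$U_1U_2<(45/2)^2<512$, and the lower bound is positive.
\end{proof}

Both $\arg\lambda$ and $\Im\lambda^{3/2}$ increase along vertical lines
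in the first quadrant. So $\Omega$ meets each vertical line in an
interval, and by the lemma $\Re\Psi$ is strictly decreasing on this
interval. Since $\Re\Psi$ vanishes at every $\lambda_n(\kappa)$, no
two of them have the same real part. By continuity, the order of the
real parts is the same as at $\kappa=0$. This completes the proof of
Theorem \ref{thA}(ii).

\subsection{Uniform asymptotics and localization}

Let $\zeta=\lambda_n(\kappa)^{3/2}$. All constants in this paragraph
are absolute. By \eqref{Theta} and \eqref{quant},
\begin{equation}\label{impl}
\zeta=i\nu_n+\frac34\log(1+X)+\OO(|\zeta|^{-1})\,,\qquad X=2i\kappa\zeta^{-1/3}w\,.
\end{equation}
Since $\Re X\geq0$ and $|\zeta|\geq1$, we have
\[
C^{-1}(1+\kappa)|\zeta|^{-1/3}\leq|1+X|\leq C(1+\kappa)\,.
\]
Hence $\zeta=Z+\OO(\log(2+|\zeta|))$. As $|Z|\geq1$, the moduli of
$\zeta$ and $Z$ are comparable, and
\[
|\log\zeta-\log Z|+|\log w|\leq C\,|Z|^{-1}\log(2+|Z|)\,.
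\]
On the right half-plane, $\log(1+X)$ is a $1$-Lipschitz function of
$\log X$. We may therefore replace $X$ by $2i\kappa Z^{-1/3}$ in
\eqref{impl} with this error, which proves \eqref{asym}.

In particular, for fixed $n$ and $\ell=\frac34\log\kappa\to+\infty$,
\begin{equation}\label{large}
\lambda_n(\kappa)^{3/2}=\ell-\frac14\log\ell+\frac34\log2
+i\Big(\nu_n+\frac{3\pi}8\Big)+\OO\Big(\frac{\log\ell}\ell\Big)\,.
\end{equation}
Together with Propositions \ref{propmon} and \ref{propquant}, this
gives \eqref{strip}.

Suppose finally that $|a_n'|\geq4\kappa^2$. The radius
$R=2\kappa/|a_n'|$ satisfies $R\leq|a_n'|^{-1/2}<|a_n'|$. On
$B(\lambda_n(0),R)$ we therefore have
\[
|\lambda^{3/2}-\lambda_n(0)^{3/2}|\leq(|a_n'|+R)^{3/2}-|a_n'|^{3/2}
\leq(2^{3/2}-1)\,|a_n'|^{1/2}R<2\,.
\]
The intervals in \eqref{strip} are separated by gaps longer than $3$,
and the conjugate eigenvalues satisfy $\Im\lambda^{3/2}<-1$. So this
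ball contains only $\lambda_n(\kappa)$, and Theorem \ref{thA} is
proved.

\begin{remark}
By \cite[Theorem 5.1]{GHH}, the exponential decay rate of
$\|e^{-t\A_\kappa}\|$ is the left margin of the spectrum. We now know
that this margin is attained only by $\lambda_1(\kappa)$ and its
conjugate, and that it is analytic and strictly increasing in
$\kappa$. By \eqref{large}, as $\kappa\to+\infty$,
\[
\Re\lambda_n\sim\big(\tfrac34\log\kappa\big)^{2/3}\,,\qquad
\Im\lambda_n\sim\pi\big(n-\tfrac12\big)\big(\tfrac34\log\kappa\big)^{-1/3}\,.
\]
For earlier discussions of the dependence on $\kappa$, see \cite{Gr},
\cite[Section 6]{GHH} and the appendix on monotonicity in \cite{AGH}.
The point of \eqref{asym} is that it covers every branch and every
$\kappa$ with a single error bound.
\end{remark}

\section{Norm of the spectral projections}\label{s5}

For large $a>0$ and $s\in\R$, let
\[
J_a(s)=\frac1{4\pi\sqrt a}\exp\Big(\frac43\Re(a+is)^{3/2}\Big)\,,\qquad
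K(a)=\frac{\exp(\frac43a^{3/2})}{\sqrt{8\pi}\,a^{1/4}}\,.
\]
By \eqref{airy} and \eqref{airyb}, as $a\to+\infty$,
\begin{equation}\label{yJ}
\begin{aligned}
|y_\pm(a+is)|^2&\leq CJ_a(s)&&\text{if }\pm\arg(a+is)\leq\pi/3\,,\\
|y_\pm(a+is)|^2&=(1+o(1))J_a(s)&&\text{uniformly for }|s|\leq a^{1/3}\,.
\end{aligned}
\end{equation}
The derivative of $\Re(a+is)^{3/2}$ with respect to $s$ is
$-3s/(4\Re(a+is)^{1/2})$. Hence
\[
\frac43\Re(a+is)^{3/2}\leq\frac43a^{3/2}-\frac{s^2}{2\sqrt{a+|s|}}\,,
\]
and for $|s|\leq a^{1/3}$ the left side equals
$\frac43a^{3/2}-s^2/(2\sqrt a)+o(1)$. It follows that
\begin{equation}\label{lap}
\int_{|s|\leq a^{1/3}}J_a\,ds\sim K(a)\,,\qquad\int_{|s|>a^{1/3}}J_a\,ds=o(K(a))\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thB}(i)]
Write $\lambda=\lambda_n(\kappa)=a+ib$. As $n+\kappa\to+\infty$, we
have $|Z|\to+\infty$, hence $a\geq|\lambda|/2\to+\infty$, and
$p,w\to1$ by \eqref{ratio}. From \eqref{wr}, \eqref{main} and
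\eqref{fprime} we get, at the point $\lambda$,
\[
2\pi(y_-')^2=\kappa-H=-H(1+X)\,,\qquad y_+'=-\tau y_-'\,,\qquad
f'=i\lambda\Big(1+X\frac pw\Big)\,.
\]
Since $\Re X\geq0$, we have $|f'|\sim|\lambda|\,|1+X|$. Also
$|H|\sim|\lambda|^{1/2}/2$. Thus \eqref{Pi} gives
\[
\|\Pi_n^+\|=\frac{\|\chi\|^2}{|f'|}\sim\frac\pi{|\lambda|^{1/2}}
\Big(\int_{-\infty}^b|y_+(a+is)|^2ds+|\tau|^2\int_b^{+\infty}|y_-(a+is)|^2ds\Big)\,.
\]
If $b\geq a^{1/3}$, the bracket is $(1+o(1))K(a)$ by \eqref{yJ},
\eqref{lap} and $|\tau|\leq1$. If $0<b<a^{1/3}$, then
$\Re\zeta\to+\infty$, so $|1+X|=|e^\Theta|\to+\infty$ and $\tau\to1$.
The bracket is again $(1+o(1))K(a)$. This proves \eqref{proj}, since
$\Pi_n^-=\mathcal J\Pi_n^+\mathcal J$. The last assertion holds
because the coordinate projections of a Schauder basis are uniformly
bounded.
\end{proof}

\section{Summation of the eigenfunction expansion}\label{s6}

Lidskii's method integrates the resolvent along rays where it is
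$\OO(|\lambda|^{-1})$. Here one of the rays has to be $\R_+$, where we
have no such bound. We use instead a square function estimate, in the
spirit of Kato's smooth perturbations \cite{Ka}.

\begin{lemma}\label{lemsmooth}
There is $C>0$ such that, for all $g\in L^2(\R)$,
\[
\int_{\R\cup i\R}\Big|\int_\R\gamma_\lambda\,g\,dx\Big|^2|d\lambda|\leq C\|g\|^2\,.
\]
\end{lemma}

\begin{proof}
Since $\mathcal J\gamma_\lambda=-\gamma_{\bar\lambda}$, it suffices to
work on $x>0$. By \eqref{ratio}, the number
$C_0=\sup_{\lambda\in\R\cup i\R}|\gamma_\lambda(0_+)|$ is finite. For
$\sigma\in\{1,-i\}$ and $\varphi\in C_0^\infty(\R)$, let
\[
\psi(t,x)=\int_\R\varphi(s)\,e^{ist}\,\gamma_{\sigma s}(x)\,ds\qquad(x>0)\,.
\]
This function decays rapidly in $x$ and solves
$\partial_t\psi=\frac i\sigma(-\partial_x^2+ix)\psi$. With norms taken
in $L^2(\R_+)$, we get, for both values of $\sigma$,
\begin{align*}
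\frac d{dt}\|\psi\|^2
&=2\,\Re\Big[\frac i\sigma\Big(\partial_x\psi(t,0)\,\overline{\psi(t,0)}
+\|\partial_x\psi\|^2+i\|x^{1/2}\psi\|^2\Big)\Big]\\
&\leq2\,|\partial_x\psi(t,0)|\,|\psi(t,0)|\,.
\end{align*}
By the Riemann-Lebesgue lemma, $\|\psi(t,\cdot)\|\to0$ as
$t\to-\infty$. We integrate over $t<0$, and use
$\gamma_\lambda'(0_+)=1$ and Plancherel's formula. This gives
\[
\Big\|\int\varphi(s)\,\gamma_{\sigma s}\,ds\Big\|^2\leq4\pi C_0\,\|\varphi\|_{L^2(\R)}^2\,.
\]
The lemma follows by duality.
\end{proof}

\begin{proposition}\label{propcalc}
Let $Q$ be the closed first quadrant. Let $h$ be continuous on $Q$,
holomorphic inside, and $\OO(e^{-c|\lambda|^\beta})$ for some $c>0$ and
$\beta>\frac32$. Then, with an absolute constant $C$,
\[
\Big\|\sum_{n\geq1}h(\lambda_n(\kappa))\,\Pi_n^+\Big\|\leq C\,(1+\kappa)\sup_Q|h|\,.
\]
\end{proposition}

\begin{proof}
The series converges absolutely by \eqref{proj} and \eqref{strip}.
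Call its sum $h_\kappa$.

For $\kappa=0$, the $\Pi_n^+$ vanish on $L^2(\R_-)$. On $L^2(\R_+)$
they are the spectral projections of the Neumann operator, whose
numerical range lies in $Q$. The function $h$ is a uniform limit on
$Q$ of polynomials in $(\lambda^2-i)/(\lambda^2+i)$. We apply the
Crouzeix-Delyon inequality (B5) of Appendix \ref{AppB} to these
rational functions, and pass to the limit on finite sums of
eigenfunctions. Such sums are dense, so $\|h_0\|\leq C\sup|h|$.

For $\kappa>0$, choose $\rho\in(\frac32,\beta)$, and take the radii
$r_k$ given by (B1) for $\A_\kappa\oplus\A_0$. We integrate
$h\,(\G_\kappa-\G_0)$ over the boundary of
$Q\cap\{|\lambda|\leq r_k\}$. The contribution of the arc tends to
$0$. On $\partial Q$ we have $|1+\kappa/f|\geq1$ by Lemma
\ref{lemres}. The residue theorem and \eqref{krein} thus give
\[
|\langle(h_\kappa-h_0)u,v\rangle|\leq\frac\kappa{2\pi}\sup_Q|h|
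\int_{\partial Q}\Big|\int\gamma_\lambda u\,dx\Big|\,\Big|\int\gamma_\lambda\bar v\,dx\Big|\,|d\lambda|\,.
\]
We conclude by the Cauchy-Schwarz inequality and Lemma
\ref{lemsmooth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}(ii)]
As $n\to+\infty$, we have $\arg\lambda_n\to\pi/3$ by \eqref{ball}. By
\eqref{proj}, the series defining $S_\epsilon^+$ converges absolutely,
locally uniformly in $\beta\in(\frac32,2]$. For $\beta<2$, Proposition
\ref{propcalc} applies to
$h(\lambda)=\exp(-\epsilon(e^{-i\pi/4}\lambda)^\beta)$ and gives
$\|S_\epsilon^+\|\leq C(1+\kappa)$. This bound extends to $\beta=2$ by
continuity, and it also holds for
$S_\epsilon^-=\mathcal JS_\epsilon^+\mathcal J$.

If $u$ is a finite sum of eigenfunctions, then
$S_\epsilon^+u+S_\epsilon^-u\to u$. These sums are dense by \cite{GHH}
and simplicity, so the uniform bound gives the convergence for all
$u$.

Finally, let $\beta\leq\frac32$ and $\epsilon<\sqrt2/3$. Since
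$\frac43(\Re\lambda_n)^{3/2}\geq\frac{\sqrt2}3|\lambda_n|^{3/2}$,
\eqref{proj} gives $\|m_n\Pi_n^+\|\to+\infty$. The Banach-Steinhaus
theorem provides a function $u$ for which the series diverges.
\end{proof}

\section{Proof of the completeness for local perturbations}\label{s7}

As in \cite[Section 8]{GHH}, we use the Phragm\'en-Lindel\"of principle
with an estimate on $\R_+$. No explicit kernel is now available. We
show instead that the characteristic determinant cannot be too small
unless the perturbation vanishes. Resonances for compactly supported
perturbations of the real Stark operator are studied in \cite{Ko}. In
this section we assume that $N\geq1$ or $V\neq0$.

\subsection{Reduction to an estimate on an entire function}

The operators $\B$ and $\A_\infty+V$ are both $2N$-dimensional
extensions of their common restriction to the functions with
$u(x_j)=u'(x_j)=0$ for all $j$. Hence $\B-\lambda$ is Fredholm of
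index $0$. On the domain of $\B$,
\begin{equation}\label{form}
\langle\B u,u\rangle=\|u'\|^2+\int(ix+V)|u|^2dx+\sum_j\kappa_j\,|u(x_j+0)-u(x_j-0)|^2\,.
\end{equation}
For every $\varepsilon>0$, the last sum is bounded in modulus by
$\varepsilon\|u'\|^2+C_\varepsilon\|u\|^2$. So there is $\omega>0$
such that $\G(\lambda)=(\B-\lambda)^{-1}$ exists and is
$\OO(|\Re\lambda|^{-1})$ for $\Re\lambda\leq-\omega$. It differs from
the resolvent of $\A_\infty+V$ by an operator of finite rank, and
hence lies in $\mathcal C^p$ for all $p>\frac32$.

Let $h$ be orthogonal to all generalized eigenfunctions, and let
$g\in L^2(\R)$ have compact support. Then
\[
F(\lambda)=\langle\G(\lambda)g,h\rangle
\]
is entire, and it suffices to prove that $F$ is bounded. Indeed $F$
is then zero, since it tends to $0$ at $-\infty$. As $g$ is arbitrary,
$h$ is orthogonal to the domain of $\B$, so $h=0$.

If some $\kappa_j$ vanishes, $\B$ is a direct sum of two operators on
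half-lines. By \eqref{form}, the numerical range of each lies in a
translated sector of opening less than $2\pi/3$. For each summand, the
corresponding function $F$ is bounded outside such a sector, and (B1)
and (B2) bound it inside. From now on we assume that all the
$\kappa_j$ are nonzero.

\subsection{The transfer matrix}

Choose $L$ so that $(-L,L)$ contains the $x_j$ and the supports of $V$
and $g$. Let $T(\lambda)$ be the matrix sending $(u,u')(-L)$ to
$(u,u')(L)$ for the solutions of $-u''+(ix+V)u=\lambda u$ that satisfy
the transmission conditions. Let $T_0(\lambda)$ be the same matrix for
$\A_\infty$. These matrices are entire, have determinant $1$ and are
$\OO(e^{C|\lambda|^{1/2}})$. The same bound holds for the transfer
matrix between any two points of $[-L,L]$.

\begin{lemma}\label{lemT}
Neither $T-T_0$ nor $T+T_0$ vanishes identically.
\end{lemma}

\begin{proof}
Let $\lambda=-k^2$ with $k\to+\infty$, and use the variables
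$(u,u'/k)$. An interval of length $d$ without barrier contributes the
factor $e^{kd}(P+o(1))$, and the $j$-th barrier contributes
$\frac k{\kappa_j}(E+o(1))$, where
\[
P=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad
E=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad PEP=\frac12P\,.
\]
Hence $T_{11}/(T_0)_{11}\sim\prod_j\frac k{2\kappa_j}$. So $T=\pm T_0$
forces $N=0$ and $T=T_0$.

We then get $V=0$ by Bennewitz's proof \cite{Be} of the Borg-Marchenko
theorem, which we recall. Let $c$ and $s$ be the solutions with Cauchy
data $(1,0)$ and $(0,1)$ at $-L$. Then $\psi=T_{11}s-T_{12}c$ has data
$(0,1)$ at $L$. Define $c_0,s_0,\psi_0$ in the same way for $V=0$.
Since $T=T_0$,
\[
s_0c-sc_0=(s\psi_0-s_0\psi)/T_{12}\,.
\]
For fixed $x\in(-L,L)$, the left side is entire in $\lambda$, of order
at most $\frac12$. By the standard large $\lambda$ asymptotics of
solutions, the right side is $\OO(|\lambda|^{-1/2})$ on $i\R$. By (B2)
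both sides vanish, so $c/s=c_0/s_0$. Differentiating in $x$ gives
$s^2=s_0^2$. Hence $s''/s=s_0''/s_0$ almost everywhere, that is $V=0$.
This is the excluded case.
\end{proof}

Let $v_\pm(z)$ be the column vector $(iy_\pm(z)/y_\pm'(z),\,1)$. Thus
$v_\pm(\lambda-ix)$ is proportional to the Cauchy data of
$x\mapsto y_\pm(\lambda-ix)$. We set
\[
W_\pm(\lambda)=\det\big(T(\lambda)\,v_-(\lambda+iL),\ v_\pm(\lambda-iL)\big)\,.
\]
The function $W_+$ is the characteristic determinant of $\B$. By
\eqref{wr}, $v_+-v_-=(-1/f,0)$. Hence, by \eqref{airy},
\begin{equation}\label{close}
|W_+-W_-|\leq e^{-|\lambda|^{3/2}}\quad\text{on }\
\mathcal S=\{\Re\lambda\geq a_0\,,\ |\Im\lambda|\leq1\}\,,
\end{equation}
provided $a_0$ is large. The advantage of $W_-$ is that it is
controlled in a wide sector. Indeed, by \eqref{ratio}, $v_-$ is
holomorphic and bounded for $-\pi/4\leq\arg z\leq5\pi/4$. So $W_-$ is
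holomorphic and $\OO(e^{C|\lambda|^{1/2}})$ on
\[
\Sigma=\{iL+re^{i\theta}:\ r\geq0\,,\ -\pi/4\leq\theta\leq5\pi/4\}\,.
\]

\begin{lemma}\label{lemW}
The function $W_-$ does not vanish identically.
\end{lemma}

\begin{proof}
Suppose that it does. Let $M=T_0^{-1}T$, $Y_1=iy_-(\lambda+iL)$ and
$Y_2=y_-'(\lambda+iL)$. Since $T_0v_-(\lambda+iL)$ is proportional to
$v_-(\lambda-iL)$, the vector $(Y_1,Y_2)$ is an eigenvector of $M$. By
analytic continuation,
\[
(M_{11}-M_{22})\,Y_1Y_2+M_{12}\,Y_2^2-M_{21}\,Y_1^2=0\quad\text{on }\C\,.
\]
The functions $Y_1$ and $Y_2$ have no common zero. So $M_{12}$
vanishes at the zeros of $Y_1$, and $M_{21}$ at those of $Y_2$. Each of
these sequences has exponent of convergence $\frac32$, whereas $M$ has
order at most $\frac12$. Hence $M_{12}=M_{21}=0$, and then
$M_{11}=M_{22}$. As $\det M=1$, this contradicts Lemma \ref{lemT}.
\end{proof}

\subsection{Estimate on the positive real axis}

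\begin{proposition}\label{propreal}
For all large real $a$, we have $|F(a)|\leq\exp(a^{3/4})$.
\end{proposition}

\begin{proof}
We first bound $W_+F$ from above. Let $\lambda\in\mathcal S$ be in the
resolvent set, and let $u=\G(\lambda)g$. For $\pm x>L$, we have
$u(x)=u'(\pm L)\,\gamma_{\lambda\mp iL}(x\mp L)$. The norms
$\|\gamma_{\lambda\mp iL}\|$ are bounded on $\mathcal S$, by
\eqref{yJ}, \eqref{lap} and \eqref{airy}. Variation of constants on
$[-L,L]$ gives
\[
u'(L)\,v_+(\lambda-iL)-u'(-L)\,T(\lambda)\,v_-(\lambda+iL)=\OO(e^{C|\lambda|^{1/2}})\,.
\]
By Cramer's rule, $W_+u'(\pm L)=\OO(e^{C|\lambda|^{1/2}})$. Solving
the equation from $-L$, we get a bound of the same form for $W_+u$ on
$[-L,L]$. By continuity at the eigenvalues, it follows that
\begin{equation}\label{WF}
|W_+(\lambda)F(\lambda)|\leq Ce^{C|\lambda|^{1/2}}\quad\text{on }\mathcal S\,.
\end{equation}

We now bound $W_+$ from below. For $C'$ large, the function
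$z\mapsto W_-(iL+iz^{3/2})\exp(-C'z^{3/4})$ is bounded on $\Re z>0$.
It is not identically zero, by Lemma \ref{lemW}. By (B3), there is a
ray $\{iL+r(1+i\delta):r>0\}$, with $0<\delta<\frac1{50}$, on which
$\log|W_-(\lambda)|\geq-C|\lambda|^{2/3}$ for large $|\lambda|$.

Let $z_a$ be the point of this ray with real part $a$, and let
$R=a/20$. For large $a$, we have $B(a,1)\subset B(z_a,R)$, and the
closed ball of radius $2eR$ around $z_a$ lies inside $\Sigma$. We
apply (B4) to $W_-(z_a+\cdot)/W_-(z_a)$ with $\eta=1/a$. This gives
\[
\log|W_-|\geq-Ca^{2/3}\log a
\]
on $B(a,1)$, outside discs whose radii add up to at most $\frac15$.
Some circle $|\lambda-a|=r$ with $0<r<1$ avoids these discs. By
\eqref{close}, $W_+$ satisfies a bound of the same form on this circle.
Then \eqref{WF} and the maximum principle give
$\log|F(a)|\leq Ca^{2/3}\log a$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thC}]
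The function $F(\lambda)\exp(-(\lambda+\omega)^{3/4})$ is bounded on
the line $\Re\lambda=-\omega$. By Proposition \ref{propreal}, it is
also bounded on $[-\omega,+\infty)$. We apply (B1) with
$\rho=\frac74$, and then (B2) in each of the two quadrants so
delimited. We obtain $|F(\lambda)|\leq C\exp(|\lambda+\omega|^{3/4})$
for $\Re\lambda\geq-\omega$. Since $\frac34<1$, (B2) now applies to $F$
in this half-plane. So $F$ is bounded there, and hence on $\C$.
\end{proof}

\appendix
\section*{Appendices}

\section{Facts about the Airy function}\label{AppA}

We refer to \cite[Section 10.4]{AS}. The zeros of $\Ai$ and $\Ai'$ are
negative and simple. For both functions, the $n$-th zero is equivalent
to $-(3\pi n/2)^{2/3}$. We have $a_1'=-1.0187\ldots$

For every $\varepsilon>0$, as $|z|\to+\infty$ with
$|\arg z|\leq\pi-\varepsilon$,
\begin{equation}\label{airy}
\begin{aligned}
\Ai(z)&=\frac{z^{-1/4}}{2\sqrt\pi}\,e^{-\frac23z^{3/2}}\big(1+\OO(|z|^{-3/2})\big)\,,\\
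\Ai'(z)&=-\frac{z^{1/4}}{2\sqrt\pi}\,e^{-\frac23z^{3/2}}\big(1+\OO(|z|^{-3/2})\big)\,.
\end{aligned}
\end{equation}
The two brackets have the expansions
$1-\frac5{48}z^{-3/2}+\frac{385}{4608}z^{-3}+\cdots$ and
$1+\frac7{48}z^{-3/2}-\frac{455}{4608}z^{-3}+\cdots$, so that
\begin{equation}\label{ratio}
-z^{1/2}\frac{\Ai(z)}{\Ai'(z)}=1-\frac14z^{-3/2}+\frac7{32}z^{-3}+\OO(|z|^{-9/2})\,.
\end{equation}
In the whole range $|\arg z|\leq\pi$, $|z|\geq1$, one has
\begin{equation}\label{airyb}
|\Ai(z)|\leq C\,|z|^{-1/4}\exp\big(-\tfrac23\Re z^{3/2}\big)\,.
\end{equation}

\section{Results from function theory and operator theory}\label{AppB}

\begin{enumerate}
\item[(B1)] \emph{Growth of the resolvent} (Carleman's inequality and
the minimum modulus theorem, see \cite[Section XI.9]{DS}). Suppose
that the resolvent of $B$ lies in $\mathcal C^p$ for all $p>\frac32$.
For each $\rho>\frac32$, there are radii $r_k\to+\infty$ such that
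$\|(B-\lambda)^{-1}\|\leq\exp(r_k^\rho)$ for $|\lambda|=r_k$.

\item[(B2)] \emph{Phragm\'en-Lindel\"of theorem} \cite[Chapter I]{Le}.
Let $G$ be holomorphic in a sector of opening $\vartheta$, with any
vertex, continuous up to the boundary and bounded on it. Suppose that
$|G|\leq C\exp(Cr_k^\rho)$ on the arcs $|\lambda|=r_k$, where
$r_k\to+\infty$ and $\rho<\pi/\vartheta$. Then $G$ is bounded.

\item[(B3)] \emph{Ahlfors-Heins theorem} \cite[Chapter 7]{Bo}. Let
$G\not\equiv0$ be bounded and holomorphic for $\Re z>0$. For almost
every $\theta\in(-\frac\pi2,\frac\pi2)$, the quantity
$r^{-1}\log|G(re^{i\theta})|$ has a finite limit as $r\to+\infty$.

\item[(B4)] \emph{Cartan's estimate} \cite[Chapter I, Theorem 11]{Le}.
Let $G$ be holomorphic for $|z|\leq2eR$, with $G(0)=1$, and let
$0<\eta<1$. Outside discs whose radii add up to at most $4\eta R$, one
has for $|z|\leq R$
\[
\log|G(z)|\geq-\Big(2+\log\frac{3e}{2\eta}\Big)\log\max_{|z'|=2eR}|G(z')|\,.
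\]

\item[(B5)] \emph{Crouzeix-Delyon inequality} \cite{CD}. Let $B$ be a
closed, densely defined operator whose spectrum and numerical range
lie in a closed sector $S$ of opening less than $\pi$. Then
$\|r(B)\|\leq C\sup_S|r|$ for every rational function $r$ bounded on
$S$, with an absolute constant $C$.
\end{enumerate}

\end{document}
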